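\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\haus}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BVd}{\dot{BV}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title[$(INV)$ condition and the inverse in the limiting case]{$(INV)$ condition and Sobolev invertibility: the limiting case and a characterization}
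\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Sobolev mapping of finite distortion on a domain in $\rn$, $n\ge2$, which agrees with a homeomorphism near the boundary. We prove that $f$ has a generalized inverse of the same kind if and only if $f$ satisfies the $(INV)$ condition, formulated with the degree of Conti and De Lellis. The inverse then satisfies $(INV)$ as well. This extends the planar theorem of Dole\v zalov\'a, Hencl and Onninen to all dimensions.

In particular, their conjecture on mappings in $W^{1,n-1}$ is true for the definition of $(INV)$ that is customary in this space. We show that it is false, for every $n\geq 3$, if the definition of M\"uller and Spector is kept unchanged. In $W^{1,n-1}$ finite inner distortion already gives a Sobolev inverse, and with no assumption on the distortion the inverse extends to a $BV$ mapping.
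\end{abstract}

\maketitle

\section{Introduction}

A deformation $f\colon\Omega\to\rn$ of an elastic body should not let two parts of the body occupy the same place. It may, however, open cavities or compress a region to a point, so it need not be a homeomorphism. The $(INV)$ condition of M\"uller and Spector \cite{MS}, which grew out of the work of \v Sver\'ak \cite{Sv}, is designed for this situation. It requires that the image of a sphere separates the material which was inside the sphere from the material which was outside. We ask when such a mapping has a weakly differentiable inverse.

A mapping $f\in W^{1,1}_{\loc}(\Omega,\rn)$ has \emph{finite distortion} if $J_f\ge0$ a.e.\ and $Df=0$ a.e.\ on $\{J_f=0\}$. It has \emph{finite inner distortion} if $J_f\ge 0$ a.e.\ and $\cof Df=0$ a.e.\ on $\{J_f=0\}$; for $n\ge3$ this is a weaker requirement. The inverse of a homeomorphism of finite distortion in $W^{1,n-1}_{\loc}$ belongs to $W^{1,1}_{\loc}$ and has finite distortion. This is due to Hencl and Koskela \cite{HK2} for $n=2$ and to Cs\"ornyei, Hencl and Mal\'y \cite{CHM} in general. The exponent $n-1$ cannot be lowered \cite{HKM}.

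Dole\v zalov\'a, Hencl and Onninen \cite{DHO} replaced the homeomorphism by a mapping of finite distortion which satisfies $(INV)$ and agrees with a homeomorphism near $\partial\Omega$. For $n=2$ and $f\in W^{1,1}_{\loc}$ they constructed a generalized inverse $h\in W^{1,1}_{\loc}$ of finite distortion which again satisfies $(INV)$ \cite[Theorem 1.1]{DHO}. For $n\ge3$ they obtained a Sobolev inverse of finite distortion, without the $(INV)$ condition, when $f\in W^{1,p}_{\loc}$ with $p>n-1$ \cite[Theorem 1.2]{DHO}. They conjectured that $p=n-1$ is enough.

At this exponent the meaning of $(INV)$ needs attention. For $n\ge 3$ a mapping in $W^{1,n-1}$ need not be continuous on spheres, and even if it is, the image of a sphere may have positive volume. Conti and De Lellis \cite{CDL} therefore defined the degree by an integral identity, see \eqref{eq:deg}, and their form of $(INV)$ is the usual one in $W^{1,n-1}$ \cite{DHM,K}. The identity makes sense whenever $\cof Df$ is locally integrable. We write $(INV)$ for the condition based on it (Definition~\ref{def:inv}), and $(INV)_{MS}$ for the condition based on the Brouwer degree, which is used in \cite{MS,DHO}. The two are equivalent for the mappings treated in \cite[Theorems 1.1 and 1.2]{DHO}, see Lemma~\ref{lem:compare}.

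Throughout, ``near $\partial\Omega$'' means ``outside a compact subset of $\Omega$''. We call $h\in W^{1,1}_{\loc}(\Omega',\rn)$ a \emph{generalized inverse} of $f\in W^{1,1}_{\loc}(\Omega,\rn)$ if
\begin{equation}\label{eq:geninv}
\begin{aligned}
&f(x)\in\Omega'\ \text{ and }\ h(f(x))=x&&\text{for a.e.\ $x\in\Omega$ with }J_f(x)>0,\\
&h(y)\in\Omega\ \text{ and }\ f(h(y))=y&&\text{for a.e.\ $y\in\Omega'$ with }J_h(y)>0.
\end{aligned}
\end{equation}
The topological image $f_T(x)$ of a point is defined in Section~\ref{sec:definv}. Our main result says that the planar theorem holds in every dimension, and that its converse holds too.

\begin{thm}\label{main}
Let $n\ge2$ and let $f_0\colon\Omega\to\Omega'$ be a homeomorphism between domains in $\rn$. Let $f\in W^{1,1}_{\loc}(\Omega,\rn)$ have finite distortion and agree with $f_0$ near $\partial\Omega$. Then the following are equivalent.
\begin{enumerate}[\rm(a)]
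\item $f$ satisfies $(INV)$.
\item $f$ has a generalized inverse $h\in W^{1,1}_{\loc}(\Omega',\rn)$ which has finite distortion and agrees with $f_0^{-1}$ near $\partial\Omega'$.
\end{enumerate}
In this case $h$ is unique up to a null set and satisfies $(INV)$. Moreover, $y\in f_T(h(y))$ for a.e.\ $y\in\Omega'$ and $x\in h_T(f(x))$ for a.e.\ $x\in\Omega$.
\end{thm}

Thus inversion preserves this class of mappings. No exponent appears in the statement, because the existence of the degree is a part of $(INV)$. In $W^{1,n-1}$ the degree exists automatically, and we obtain the conjecture of \cite{DHO} under a weaker assumption on the distortion.

\begin{thm}\label{main2}
Let $n\ge2$ and let $f_0\colon\Omega\to\Omega'$ be a homeomorphism between domains in $\rn$. Let $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ have finite inner distortion and agree with $f_0$ near $\partial\Omega$. Assume that $f$ satisfies $(INV)$. This holds in particular if
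\begin{itemize}
\item $f$ satisfies the condition of Conti and De Lellis, or
\item $f$ satisfies $(INV)_{MS}$ and $|f(S(a,r))|=0$ for every $a\in\Omega$ and a.e.\ small $r$.
\end{itemize}
Then $f$ has a generalized inverse $h\in W^{1,1}_{\loc}(\Omega',\rn)$ of finite distortion, $h=f_0^{-1}$ near $\partial\Omega'$, and $y\in f_T(h(y))$ for a.e.\ $y\in\Omega'$. If $f$ has finite distortion, then all conclusions of Theorem~\ref{main} hold.
\end{thm}

We do not claim that $h$ is differentiable a.e.\ in the classical sense; this property is excluded from the conjecture in \cite{DHO}. A version without any boundary condition is Theorem~\ref{thm:local}.

The assumption $|f(S(a,r))|=0$ is automatic for $p>n-1$. In the limiting case it cannot be omitted, so the conjecture fails if it is read with $(INV)_{MS}$ alone.

\begin{thm}\label{thm:example}
Let $n\ge3$. There are a ball $\Omega\subseteq\rn$ and a continuous mapping $f\in W^{1,n-1}(\Omega,\rn)$ with the following properties. It is the identity near $\partial\Omega$, its Jacobian is integrable and positive a.e., and it satisfies $(INV)_{MS}$ for every ball $B\subset\subset\Omega$. However, $f$ is not injective on any set of full measure. In particular, it has no generalized inverse.
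\end{thm}

Without an assumption on the distortion the inverse can have jumps, and the degree on a small cube can be negative \cite[Section 3.2]{DHO}. The following still holds.

\begin{thm}\label{thm:bv}
Let $n\ge2$ and let $f_0\colon\Omega\to\Omega'$ be a sense-preserving homeomorphism between domains in $\rn$. Let $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ satisfy $(INV)$ and agree with $f_0$ near $\partial\Omega$. Then $J_f\ge0$ a.e., and there is $h\in BV_{\loc}(\Omega',\rn)$ such that $h(f(x))=x$ for a.e.\ $x$ with $J_f(x)>0$ and
$$
Dh(Y)=\int_{f^{-1}(Y)}\adj Df(x)\,dx\qquad\text{for every Borel set }Y\subset\subset\Omega'.
$$
\end{thm}

Finally, the energy identity of \cite[Theorem 1.4]{DHO} extends to the limiting exponent. On $\{J_f>0\}$ we put $K_I=|\adj Df|^n/J_f^{n-1}$.

\begin{thm}\label{thm:energy}
Under the assumptions of Theorem~\ref{main2}, or of Theorem~\ref{main} with {\rm(a)}, we have
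$$
\int_{\Omega'}|Dh(y)|^n\,dy=\int_{\{J_f>0\}}K_I(x)\,dx .
$$
For bounded $\Omega$ and $\Omega'$, therefore, $h\in W^{1,n}(\Omega',\rn)$ exactly when the right-hand side is finite.
\end{thm}

Apart from \cite{DHO}, the closest results are those of Henao and Mora-Corral \cite{HMC,HMC2}. They include the exponent $n-1$, but they require $J_f>0$ a.e.\ and a further hypothesis on the distributional Jacobian or on the surface energy. For a.e.\ injective mappings in $W^{1,n-1}$ with $J_f>0$ a.e.\ and without cavities, characterizations of the Sobolev regularity of the inverse are given by Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR} for $n=3$ and by Kalayanamit \cite{K}. Our mappings may have a vanishing Jacobian on a set of positive measure, may open infinitely many cavities, and may fail the Luzin $(N)$ condition. For homeomorphisms, finite inner distortion is treated in \cite{MP}, and formulas like the one in Theorem~\ref{thm:bv} are studied in \cite{HKaM}.

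The proof in \cite{DHO} rests on the Sobolev embedding on hyperplanes, which is not available for $p=n-1\geq 2$. We do not start from the inverse. To a test function $\phi$ we assign the function $T\phi$ whose gradient is the push-forward of $(\cof Df)\nabla\phi$ under $f$. For a sense-preserving diffeomorphism this is $\phi\circ f^{-1}$. We show that $(INV)$ forces $T\phi\circ f=\phi$ on $\{J_f>0\}$. If $f$ has finite inner distortion, the chain rule then shows that $T$ is multiplicative, and hence that $T$ is the composition with a mapping $h$.

The paper is organized as follows. The {\bf Preliminaries} contain the definitions. In {\bf Section~\ref{sec:T}} we study the operator $T$ and construct the counterexample. In {\bf Section~\ref{sec:defh}} we define $h$, and in {\bf Section~\ref{sec:reg}} we prove its regularity. {\bf Section~\ref{sec:hinv}} completes the proofs of Theorems~\ref{main} and~\ref{main2}. The last two theorems are proved in {\bf Section~\ref{sec:last}}.

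\section{Preliminaries}

We write $S(a,r)=\partial B(a,r)$, $\nu$ for the outer unit normal, and $n'=\frac n{n-1}$. For a matrix $L$ we have $\cof L=(\adj L)^T$, which equals $(\det L)L^{-T}$ if $L$ is invertible. A \emph{test field} is an element of $C_c^\infty(\rn,\rn)$. We work with Borel representatives. Functions $\phi\in C_c^\infty(\Omega)$ are extended by zero. If $m$ is defined on a set $E\subseteq\rn$, then $\phi\circ m$ is understood to be zero outside $E$.

\subsection{Change of variables}\label{sec:cov}
Let $f\in W^{1,1}_{\loc}(\Omega,\rn)$. Up to a null set, $\Omega$ is a countable disjoint union of compact sets on each of which $f$ and $Df$ agree with a $C^1$ mapping and its derivative \cite[Section 6.6]{EG}. Hence there are disjoint compact sets $A_j$ such that
$$
G=G_f:=\bigcup_jA_j
$$
is a subset of $\{J_f\ne0\}$ of full measure, and $f=F_j$, $Df=DF_j$ on $A_j$ for a bi-Lipschitz $C^1$ diffeomorphism $F_j$ defined near $A_j$. In particular,
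\begin{equation}\label{eq:null}
|N|=0\iff|f(N)|=0\qquad\text{for }N\subseteq G.
\end{equation}
So $u\circ f$ is defined a.e.\ on $G$ whenever $u$ is defined a.e.\ on $\rn$.

For an integrable function or field $v$ on $\Omega$ let $f_\#v$ be the measure $Y\mapsto\int_{f^{-1}(Y)}v$. If $f$ is injective on a subset of $G$ of full measure, we choose the $A_j$ so that $f$ is injective on $G$. Changing variables on each $A_j$, we then get
\begin{equation}\label{eq:cov}
f_\#(v\chi_G)=\Bigl(\frac v{|J_f|}\circ(f|_G)^{-1}\Bigr)\chi_{f(G)}\,dy .
\end{equation}

\subsection{Functions of finite variation}\label{sec:BV}
Let $\BVd$ be the space of all $u\in L^{n'}(\rn)$ whose distributional gradient is a finite measure. Its elements are determined by their gradients, and
\begin{equation}\label{eq:sob}
\|u\|_{L^{n'}}\le C(n)|Du|(\rn).
\end{equation}
A sequence in $\BVd$ with bounded variations is precompact in $L^1_{\loc}$. A finite vector measure which annihilates all divergence-free test fields is curl-free, and so it is the gradient of some $u\in\BVd$. For these facts see \cite[Theorems 3.23 and 3.47]{AFP}.

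\subsection{Degree and the $(INV)$ condition}\label{sec:definv}
Let $f\in W^{1,1}_{\loc}(\Omega,\rn)$. We say that $f$ \emph{has a degree} on a ball $B\subset\subset\Omega$ if $\cof Df$ is integrable on $\partial B$ and there is $\Deg(f,B,\cdot)\in\BVd$ such that
\begin{equation}\label{eq:deg}
\int_{\rn}\Deg(f,B,y)\dv g(y)\,dy=\int_{\partial B}g(f)\cdot(\cof Df)\nu\,d\haus^{n-1}
\end{equation}
for every test field $g$. For a fixed center, the choice of representatives affects only a null set of radii. The next lemma is well known, see \cite{CDL} and \cite[Section 2]{DHM}.

\begin{lemma}\label{lem:deg}
Let $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ and $a\in\Omega$. For a.e.\ $r<\dist(a,\partial\Omega)$ the mapping $f$ has a degree on $B=B(a,r)$, and if $f|_{\partial B}$ is continuous, then $\Deg(f,B,\cdot)$ equals the Brouwer degree $\deg(f,B,\cdot)$ a.e.\ outside $f(\partial B)$.
\end{lemma}

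\begin{proof}
For a.e.\ $r$ we have $f\in W^{1,n-1}(\partial B)$, with tangential derivative given by $Df$. Take smooth $f_k$ converging to $f$ in $W^{1,n-1}(\partial B)$ and a.e.\ on $\partial B$, and uniformly if $f|_{\partial B}$ is continuous. Formula \eqref{eq:deg} holds for $f_k$ and its Brouwer degree. The fields $(\cof Df_k)\nu$ involve only tangential derivatives, so they converge to $(\cof Df)\nu$ in $L^1(\partial B)$. By \eqref{eq:sob} the degrees are bounded in $L^{n'}$, and any weak limit has the required properties.
\end{proof}

\begin{definition}\label{def:inv}
A mapping $f\in W^{1,1}_{\loc}(\Omega,\rn)$ satisfies $(INV)$ if $\cof Df\in L^1_{\loc}(\Omega)$ and every $a\in\Omega$ admits $r_a>0$ such that, for a.e.\ $r\in(0,r_a)$, $f$ has a degree on $B=B(a,r)$ and
\begin{enumerate}[(i)]
\item $\Deg(f,B,f(x))\ne0$ for a.e.\ $x\in G\cap B$,
\item $\Deg(f,B,f(x))=0$ for a.e.\ $x\in G\setminus B$.
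\end{enumerate}
\end{definition}

As in \cite{CDL}, let $im_T(f,B)$ be the set of points at which $\{\Deg(f,B,\cdot)\ne0\}$ has density one. We put
$$
f_T(x)=\{y\in\rn:\ y\in im_T(f,B(x,r))\text{ for a.e.\ sufficiently small }r\}.
$$
The condition of Conti and De Lellis, for $f\in W^{1,n-1}\cap L^\infty$, asks that $f(x)\in im_T(f,B)$ for a.e.\ $x\in B$ and $f(x)\notin im_T(f,B)$ for a.e.\ $x\in\Omega\setminus B$, for the same balls as above. It implies $(INV)$ by the density theorem and \eqref{eq:null}. In that class the two are equivalent when $J_f\neq0$ a.e.

\subsection{Comparison with the condition of M\"uller and Spector}
Suppose that $f|_{\partial B}$ is continuous. Split $\rn\setminus f(\partial B)$ into the open sets $O_0$, where $\deg(f,B,\cdot)=0$, and $O_1$, where $\deg(f,B,\cdot)\ne0$. Then $f$ satisfies $(INV)_{MS}$ for $B$ if
$$
f(x)\notin O_0\ \text{ for a.e.\ }x\in B\qquad\text{and}\qquad f(x)\notin O_1\ \text{ for a.e.\ }x\in\Omega\setminus B.
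$$
It satisfies $(INV)_{MS}$ if this, including the continuity, holds for $B(a,r)$ for every $a\in\Omega$ and a.e.\ small $r$. This is \cite[Definition 2.1]{DHO}. In the situation of Lemma~\ref{lem:deg} we have $im_T(f,B)\subseteq O_1\cup f(\partial B)$, so our $f_T(x)$ is contained in the set so denoted in \cite{DHO}.

\begin{lemma}\label{lem:compare}
Let $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ be continuous on $S(a,r)$ for every $a\in\Omega$ and a.e.\ small $r$.
\begin{enumerate}[\rm(a)]
\item If $f$ satisfies $(INV)_{MS}$ and $|f(S(a,r))|=0$ for every $a$ and a.e.\ small $r$, then $f$ satisfies $(INV)$.
\item If $f$ satisfies $(INV)$ and has finite distortion, then $f$ satisfies $(INV)_{MS}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:deg} and \eqref{eq:null}. For (b), take a ball $B$ for which Lemma~\ref{lem:deg} and (i), (ii) hold and $f|_{\partial B}$ is continuous and is the trace of $f$. Let $\psi\in C_c^\infty(O_0)$. Then $\psi\circ f$ has zero trace on $\partial B$. Its gradient vanishes a.e.\ on $G\cap B$ by (i), and a.e.\ outside $G$ because $Df=0$ there. Hence $\psi\circ f=0$ a.e.\ in $B$. Using countably many $\psi$, we get $f(x)\notin O_0$ for a.e.\ $x\in B$. The same argument with (ii) applies to $O_1$ and the connected open set $\Omega\setminus\overline B$.
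\end{proof}

If $f\in W^{1,p}_{\loc}$ with $p>n-1$, or if $n=2$ and $p=1$, then the precise representative is continuous on a.e.\ sphere around every point, and maps it to a null set (by \cite{MM}, or by absolute continuity). In these cases the two conditions are thus equivalent for mappings of finite distortion.

\section{The push-forward of test functions}\label{sec:T}

\subsection{A lemma of Morera type}
The radius $r_a$ in the $(INV)$ condition may depend on $a$ in an arbitrary way. The following lemma takes care of this. If $r_a$ is locally bounded away from zero, it follows at once by mollification. A different Morera theorem with no uniformity in the center is proved in the plane in \cite{GX}.

\begin{lemma}\label{lem:morera}
Let $O\subseteq\rn$ be open and $V\in L^1_{\loc}(O,\rn)$. Suppose that for every $a\in O$ we have $\int_{S(a,r)}V\cdot\nu\,d\haus^{n-1}=0$ for a.e.\ sufficiently small $r$. Then $\dv V=0$ in $O$.
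\end{lemma}

\begin{proof}
Let $\Lambda=\dv V$ and assume that its support $\Sigma\subseteq O$ is nonempty. Let $\Sigma_k$ be the set of $a\in\Sigma$ such that $B(a,1/k)\subseteq O$ and $\Lambda*\rho(a)=0$ for all radial $\rho\in C_c^\infty(B(0,1/k))$. These sets are closed in $\Sigma$, and they cover $\Sigma$ by integration in polar coordinates. By the Baire theorem there is a ball $U=B(a_0,\delta)$ with $a_0\in\Sigma$ and $B(a_0,3\delta)\subseteq O$ such that
\begin{equation}\label{eq:baire}
\Lambda*\rho=0\ \text{ on }\Sigma\cap U\quad\text{for all radial }\rho\in C_c^\infty(B(0,\delta)).
\end{equation}
We show that $\Lambda=0$ in $U$, which is a contradiction. After multiplying $V$ by a cut-off function equal to $1$ on $B(a_0,2\delta)$, we may assume that $V\in L^1(\rn,\rn)$ has compact support.

{\it Step 1:} {\bf $\Lambda$ annihilates every $\psi\in C_c^\infty(U)$ which vanishes on $\Sigma$.}
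Let $\theta$ be smooth with $\theta(t)=0$ for $|t|\le1$ and $\theta(t)=t$ for $|t|\ge2$. The support of $\eps\theta(\psi/\eps)$ misses $\Sigma$, so $\int\theta'(\psi/\eps)V\cdot\nabla\psi=0$. Since $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$, dominated convergence gives $\int V\cdot\nabla\psi=0$. Together with \eqref{eq:baire} this yields
\begin{equation}\label{eq:quad}
\langle\Lambda,\eta^2(\Lambda*\rho)\rangle=0\quad\text{for }\eta\in C_c^\infty(U)\text{ and radial }\rho\in C_c^\infty(B(0,\delta)).
\end{equation}

{\it Step 2:} {\bf If $s\in\er$ and $\Lambda\in H^{s-1/2}_{\loc}(U)$, then $\Lambda\in H^s_{\loc}(U)$.}
For $0<\eps<1$ let $M_\eps$ be the Fourier multiplier with symbol $m_\eps(\xi)=(1+|\xi|^2)^se^{-\eps|\xi|^2}$. Uniformly in $\eps$ we have $|\partial^\alpha m_\eps(\xi)|\le C_\alpha(1+|\xi|)^{2s-|\alpha|}$. We use two standard consequences \cite[Section 18.1]{Ho}.
\begin{itemize}
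\item The kernel $k_\eps$ of $M_\eps$ is a radial Schwartz function, and each of its derivatives is bounded outside any neighborhood of the origin, uniformly in $\eps$.
\item For $\eta\in C_c^\infty(\rn)$ the commutators $[\eta,M_\eps]$ have order $2s-1$ uniformly in $\eps$. Thus they are uniformly bounded from $H^{s-1/2}$ to $H^{1/2-s}$.
\end{itemize}
Fix a real $\eta\in C_c^\infty(U)$. Split $k_\eps$ by a fixed radial cut-off function supported in $B(0,\delta)$ and equal to $1$ near the origin. By \eqref{eq:quad} and the first fact, $\langle\Lambda,\eta^2M_\eps\Lambda\rangle$ is bounded as $\eps\to0$. Take $\tilde\eta\in C_c^\infty(U)$ equal to $1$ near $\spt\eta$. Then
$$
\langle\Lambda,\eta^2M_\eps\Lambda\rangle=\langle\eta\Lambda,M_\eps(\eta\Lambda)\rangle
+\langle\eta\Lambda,[\eta,M_\eps](\tilde\eta\Lambda)\rangle
+\langle\eta\Lambda,\eta M_\eps((1-\tilde\eta)\Lambda)\rangle .
$$
The second term is bounded by the second fact, as $\eta\Lambda,\tilde\eta\Lambda\in H^{s-1/2}$. The third term is bounded by the first fact. Hence the first term, a positive multiple of $\int m_\eps|\widehat{\eta\Lambda}|^2$, is bounded. Monotone convergence gives $\eta\Lambda\in H^s$.

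{\it Step 3:} {\bf Conclusion.}
The compactly supported distribution $\Lambda$ lies in some $H^s$. By Step 2 it is smooth in $U$. Letting $\rho$ in \eqref{eq:baire} tend to the Dirac mass, we get $\Lambda=0$ on $\Sigma\cap U$. It also vanishes on $U\setminus\Sigma$.
\end{proof}

\subsection{The operator $T$}
Let $f\in W^{1,1}_{\loc}(\Omega,\rn)$ with $\cof Df\in L^1_{\loc}(\Omega)$, and let $\phi\in C_c^\infty(\Omega)$. We denote by $T\phi=T_f\phi$ the element of $\BVd$, if there is one, with
\begin{equation}\label{eq:T}
D(T\phi)=f_\#\bigl((\cof Df)\nabla\phi\bigr).
\end{equation}
Equivalently, $\int T\phi\,\dv g=-\int_\Omega g(f)\cdot(\cof Df)\nabla\phi$ for all test fields $g$. The operator $T$ is linear, and by \eqref{eq:sob}
\begin{equation}\label{eq:Tbound}
\|T\phi\|_{L^{n'}}\le C\int_\Omega|\cof Df|\,|\nabla\phi|\,dx .
\end{equation}
We apply $T$ to vector-valued functions componentwise, and write $\eta x$ for the function $x\mapsto\eta(x)x$. On radial functions $T$ carries the same information as the degree.

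\begin{lemma}\label{lem:radial}
Let $f$ be as above, $B(a,R)\subseteq\Omega$ and $\sigma\in\{-1,1\}$. Let $E\subseteq\rn$ and $m\colon E\to\rn$ be measurable, with $|m^{-1}(B(a,r))|<\infty$ for $r<R$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $T\phi=\sigma\,\phi\circ m$ for all $\phi\in C_c^\infty(B(a,R))$ which are radial about $a$.
\item For a.e.\ $r\in(0,R)$, $f$ has a degree on $B(a,r)$ and it equals $\sigma\chi_{m^{-1}(B(a,r))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi(x)=\theta(|x-a|)$ and a test field $g$, the Fubini theorem gives
\begin{multline*}
\sigma\int_{\rn}(\phi\circ m)\dv g+\int_\Omega g(f)\cdot(\cof Df)\nabla\phi\\
=\int_0^R\theta'(r)\Bigl(\int_{S(a,r)}g(f)\cdot(\cof Df)\nu\,d\haus^{n-1}-\sigma\int_{m^{-1}(B(a,r))}\dv g\Bigr)dr .
\end{multline*}
So (b) implies (a). Conversely, $\theta'$ can be any function in $C_c^\infty(0,R)$. Hence (a) shows that for a.e.\ $r$ the bracket vanishes for a countable dense set of test fields, and then for all of them.
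\end{proof}

The next theorem is the key step. It needs no assumption on the distortion, on the sign of the Jacobian, or on the boundary values.

\begin{thm}\label{thm:key}
Let $f$ satisfy $(INV)$. Then $T\phi$ exists for every $\phi\in C_c^\infty(\Omega)$, and
\begin{equation}\label{eq:key}
T\phi(f(x))=\sgn J_f(x)\,\phi(x)\qquad\text{for a.e.\ }x\in G.
\end{equation}
Moreover, $f$ is injective on a subset of $G$ of full measure.
\end{thm}

\begin{proof}
For a bounded continuous field $g$ put $V_g=(\adj Df)\,g(f)\in L^1_{\loc}(\Omega,\rn)$.

{\it Step 1:} {\bf Existence.}
Let $g$ be a divergence-free test field. By \eqref{eq:deg} the flux of $V_g$ through a.e.\ small sphere around any point is zero, so $\dv V_g=0$ by Lemma~\ref{lem:morera}. This says that the measure on the right of \eqref{eq:T} annihilates $g$. By Section~\ref{sec:BV}, $T\phi$ exists.

{\it Step 2:} {\bf Locality.} We claim that
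\begin{equation}\label{eq:local}
T\phi\circ f=0\quad\text{a.e.\ on }G\setminus\spt\phi .
\end{equation}
Let $A$ be a compact subset of some $A_j$, and let $v$ be a bounded measurable function vanishing outside the compact set $f(A)$. Let $g$ be the gradient of the Newtonian potential of $v$. Then $g$ is continuous, $\dv g=v$ and $|g(y)|\le C(1+|y|)^{1-n}$. For every $u\in\BVd$ we have $\int uv=-\int g\cdot dDu$. To see this, mollify $g$ and cut it off between the radii $R$ and $2R$; the term with the derivative of the cut-off function is at most $CR^{1-n}\|u\|_{L^{n'}}$. Consequently
$$
\int_{\rn}v\,\Deg(f,B,\cdot)=\int_{\partial B}V_g\cdot\nu\,d\haus^{n-1}
\qquad\text{and}\qquad
\int_{\rn}v\,T\phi=-\int_\Omega V_g\cdot\nabla\phi .
$$
Let $a\in\Omega\setminus A$. For a.e.\ small $r$, condition (ii) and \eqref{eq:null} give $\Deg(f,B(a,r),\cdot)=0$ a.e.\ on $f(A)$. Thus the flux of $V_g$ through $S(a,r)$ vanishes. By Lemma~\ref{lem:morera}, $\dv V_g=0$ in $\Omega\setminus A$, and so $\int v\,T\phi=0$ whenever $\spt\phi\cap A=\emptyset$. Since $v$ is arbitrary, $T\phi=0$ a.e.\ on $f(A)$. Countably many such sets $A$ cover $G\setminus\spt\phi$, and \eqref{eq:local} follows from \eqref{eq:null}.

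{\it Step 3:} {\bf Blow-up.}
Fix $\phi$ and $j$, and put $w=(T\phi\circ f)\chi_{A_j}$. This function is integrable, as $F_j$ is bi-Lipschitz. Let $x_0\in A_j$ be a density point of $A_j$ and a Lebesgue point of $w$ and of $\cof Df$. Put $L=Df(x_0)$ and $c=\sgn(\det L)\,\phi(x_0)$. We have to show that $w(x_0)=c$.

Take $\eta\in C_c^\infty(B(0,3))$ with $\eta=1$ on $B(0,2)$. For small $\eps>0$ set
\begin{gather*}
\phi_\eps(x)=\phi(x)\,\eta\Bigl(\frac{x-x_0}\eps\Bigr),\qquad
u_\eps(z)=T\phi_\eps(f(x_0)+\eps z),\\
f_\eps(\xi)=\frac{f(x_0+\eps\xi)-f(x_0)}\eps .
\end{gather*}
Rescaling \eqref{eq:T}, we get for every test field $g$
$$
\int_{\rn}u_\eps\dv g=-\int_{B(0,3)}g(f_\eps(\xi))\cdot\cof Df(x_0+\eps\xi)\,\nabla_\xi\bigl(\phi(x_0+\eps\xi)\eta(\xi)\bigr)\,d\xi .
$$
On $B(0,3)$ we have $f_\eps\to L$ in measure and $\cof Df(x_0+\eps\,\cdot)\to\cof L$ in $L^1$. So the variations $|Du_\eps|(\rn)$ are bounded, and the right-hand side tends to
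$$
-\phi(x_0)\int g(L\xi)\cdot(\cof L)\nabla\eta(\xi)\,d\xi=c\int\eta(L^{-1}z)\dv g(z)\,dz .
$$
By Section~\ref{sec:BV}, $u_\eps\to c\,\eta\circ L^{-1}$ in $L^1_{\loc}$. This limit equals $c$ on $L(B(0,2))$.

By \eqref{eq:local} applied to $\phi-\phi_\eps$, we have $w=T\phi_\eps\circ F_j$ a.e.\ on $A_j\cap B(x_0,\eps)$. For small $\eps$ the bi-Lipschitz mapping $F_j$ sends $B(x_0,\eps)$ into $f(x_0)+\eps L(B(0,2))$. Therefore
$$
\eps^{-n}\int_{A_j\cap B(x_0,\eps)}|w-c|\,dx\le C\int_{L(B(0,2))}|u_\eps-c|\,dz\to0 .
$$
Hence $w(x_0)=c$, which proves \eqref{eq:key}.

{\it Step 4:} {\bf Injectivity.}
Choose countably many $\phi_i\in C_c^\infty(\Omega)$ such that for any $x\ne x'$ in $\Omega$ there is $i$ with $\phi_i(x)\ne0=\phi_i(x')$. Fix representatives of the $T\phi_i$. Then $f$ is injective on the set where \eqref{eq:key} holds for all $\phi_i$.
\end{proof}

\subsection{Counterexample}
We now show that the injectivity in Theorem~\ref{thm:key} fails under $(INV)_{MS}$. The example is a composition $F\circ\pi$. The mapping $F$ has positive Jacobian but covers a cube at least twice. The fibers of $\pi$ are so long that $(INV)_{MS}$ cannot detect this. Step 1 is a variant of a construction of Kauhanen, Koskela and Mal\'y \cite{KKM}. Producing long fibers by squeezing thin tubes is an idea that we take from Bouchala, Hencl and Molchanova \cite{BHM}.

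\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\|\cdot\|$ be the maximum norm and $Q=[-1,1]^n$. The Jacobian of $x\mapsto\varrho(\|x\|)x/\|x\|$ is $\varrho'(t)(\varrho(t)/t)^{n-1}$, where $t=\|x\|$.

{\it Step 1:} {\bf A mapping with negative Jacobian which is the identity on $\partial Q$.}
Let $\lambda=2^{-n-1}$ and $\beta\in(\frac12,\frac34]$. Let $\varrho$ be affine on $[0,\lambda]$ and on $[\lambda,\frac12]$, with $\varrho(0)=0$, $\varrho(\lambda)=\beta$ and $\varrho(\frac12)=\frac12$. Define $\Gamma_\beta$ on $Q$ by
$$
\Gamma_\beta(x)=c+\varrho(\|x-c\|)\frac{x-c}{\|x-c\|}\qquad\text{for }\|x-c\|\le\tfrac12,\quad c\in\{-\tfrac12,\tfrac12\}^n .
$$
This mapping is the identity on $\partial Q$ and is Lipschitz, uniformly in $\beta$. On the $2^n$ cubes $c+\lambda Q$ it is given by $c+\lambda\xi\mapsto c+\beta\xi$. On the rest of $Q$ its Jacobian is negative a.e., with integral $-2^n((2\beta)^n-1)$.

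Put $\beta_k=\frac12(1+2^{-k})$ and $b_k=\beta_1\cdots\beta_k\le(3/4)^k$, with $b_0=1$. Let $\gamma_0$ be the identity on $Q$. Suppose that $\gamma_k$ has the form $a+\lambda^k\xi\mapsto a'+b_k\xi$ on each of $2^{nk}$ cubes $a+\lambda^kQ$. We obtain $\gamma_{k+1}$ by replacing it on these cubes with $a+\lambda^k\xi\mapsto a'+b_k\Gamma_{\beta_{k+1}}(\xi)$. Then $|\gamma_{k+1}-\gamma_k|\le Cb_k$ and
$$
\int_Q|D\gamma_{k+1}-D\gamma_k|^{n-1}\le C(2\lambda)^{nk}(b_k\lambda^{-k})^{n-1}\le C2^{-k}.
$$
So the $\gamma_k$ converge uniformly and in $W^{1,n-1}$ to a mapping $\gamma$ which is the identity on $\partial Q$. The cubes shrink to a Cantor set $\mathcal C$ with $\haus^1(\mathcal C)=0$, because $2^{nk}\lambda^k\to0$. Outside $\mathcal C$ the mapping $\gamma$ is locally Lipschitz, and $J_\gamma<0$ a.e. Since $2^kb_k$ is bounded,
$$
\int_Q|J_\gamma|=2^n\sum_{k\ge0}\bigl((2^{k+1}b_{k+1})^n-(2^kb_k)^n\bigr)<\infty .
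$$
The image cubes $a'+b_kQ$ satisfy $\|a'\|+b_k\le\frac12\sum_{i<k}b_i+b_k\le2$. Hence $\gamma(Q)\subseteq2Q$.

{\it Step 2:} {\bf The mapping $F$.}
Let $\mathcal R$ be the reflection in a coordinate hyperplane and set
$$
F(x)=\begin{cases}
\mathcal R\gamma(x)&\text{for }\|x\|\le1,\\
(2-\|x\|)\,\mathcal Rx/\|x\|&\text{for }1\le\|x\|\le2,\\
2(\|x\|-2)\,x/\|x\|&\text{for }2\le\|x\|\le4,\\
x&\text{for }\|x\|\ge4 .
\end{cases}
$$
Then $F\in W^{1,n-1}_{\loc}(\rn,\rn)$ is continuous, $J_F>0$ a.e., $J_F\in L^1_{\loc}$ and $F(4Q)\subseteq4Q$. It is locally Lipschitz outside $\mathcal C$. On each of the frames $\{1\le\|x\|<2\}$ and $\{2<\|x\|\le4\}$ it is Lipschitz, and the image of each frame contains $Q\setminus\{0\}$. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:noninj}
F\text{ is not injective on }4Q\setminus X\text{ whenever }|X|\le2\kappa .
\end{equation}
Indeed, for small $\kappa$ the part of $X$ in the two frames has an image of measure less than $|Q|$.

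{\it Step 3:} {\bf The mapping $\pi$.}
Choose closed balls $P_0,\dots,P_{n+1}\subseteq4Q$ such that every convex set which meets $P_1,\dots,P_{n+1}$ contains $P_0$. Small balls around the barycenter and the vertices of a simplex will do. Put $\eps_k=2^{1-k}\diam(4Q)$. We construct sense-preserving diffeomorphisms $\pi_k$ of $\rn$, starting from the identity $\pi_0$, such that
\begin{equation}\label{eq:dense}
\dist\bigl(z,\pi_k(\inte P_i)\bigr)<\eps_k\qquad\text{for all }z\in4Q\text{ and all }i .
\end{equation}

Let $\pi_k$ be given. Cover $4Q$ by finitely many open balls of radius $\eps_{k+1}/2$ centered in $4Q$. For each of these balls and each $i$, choose a point $q$ in the ball and a point $p\in\pi_k(\inte P_i)$ with $0<|p-q|<\eps_k$. By \eqref{eq:dense} the admissible pairs $(p,q)$ form a nonempty open set. We choose the pairs one after another so that the lines through them are pairwise disjoint and miss $\mathcal C$. This is possible because $n\ge3$: the union of $\mathcal C$ and finitely many lines is $\haus^{n-1}$-null, so almost every line through a point outside this union misses it.

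For one pair use orthonormal coordinates $(x',t)\in\er^{n-1}\times\er$ with $p=(0,0)$ and $q=(0,\ell)$, $\ell>0$. Fix $\omega\in C_c^\infty((-\ell,2\ell))$ with $0\le\omega\le\ell$, $\omega(0)=\ell$ and $\omega'>-1$. Points have zero $(n-1)$-capacity in $\er^{n-1}$. So for each $\tau\in(0,1)$ there is $u\in C_c^\infty(B^{n-1}(0,\tau))$ with $0\le u\le1$, $u(0)=1$ and $\int|\nabla u|^{n-1}<\tau$. The formula
$$
\Psi(x',t)=\bigl(x',\,t+u(x')\omega(t)\bigr)
$$
defines a diffeomorphism which is the identity outside the tube $B^{n-1}(0,\tau)\times(-\ell,2\ell)$. It sends $p$ to $q$ and moves points by at most $\ell$.

For small $\tau$ the tubes are disjoint and lie in a fixed compact set which misses $\mathcal C$. Let $W_k$ be their union. Let $\Psi_k$ be given by the above formula in each tube and by the identity elsewhere, and put $\pi_{k+1}=\Psi_k\circ\pi_k$. Then \eqref{eq:dense} holds for $k+1$, and $|\pi_{k+1}-\pi_k|\le\eps_k$. The mappings $f_k=F\circ\pi_k$ and $f_{k+1}=F\circ\pi_{k+1}$ differ only on $X_k=\pi_k^{-1}(W_k)$, and
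$$
\int_{\rn}|Df_{k+1}-Df_k|^{n-1}\le C_k\int_{W_k}\bigl(1+|D\Psi_k|^{n-1}\bigr),
$$
where $C_k$ does not depend on $\tau$. The right-hand side and $|X_k|$ tend to zero with $\tau$. We fix $\tau$ so that the former is less than $2^{-k}$ and $|X_k|<2^{-k}\kappa$.

All the tubes lie in one bounded set. Let $\Omega$ be an open ball containing its closure and $4Q$. The $\pi_k$ converge uniformly to a mapping $\pi$, and by \eqref{eq:dense} and compactness
\begin{equation}\label{eq:onto}
\pi(P_i)\supseteq4Q\qquad\text{for }i=0,\dots,n+1 .
\end{equation}
Every fiber $\pi^{-1}(z)$ is connected, since it is the intersection of the decreasing sequence of continua $\pi_k^{-1}(\overline B(z,2\eps_k))$.

{\it Step 4:} {\bf Properties of $f=F\circ\pi$.}
The $f_k$ converge to $f$ uniformly and in $W^{1,n-1}(\Omega,\rn)$, and $f$ is the identity outside a compact subset of $\Omega$. Outside $\bigcup_{i\ge k}X_i$ we have $f=f_k$, and so $Df=Df_k$ a.e.\ there. Hence $J_f>0$ a.e. Since $\int_\Omega J_{f_k}=\int_\Omega J_F$, the Fatou lemma gives $J_f\in L^1(\Omega)$. As $f=F$ outside a set of measure at most $2\kappa$, \eqref{eq:noninj} shows that $f$ is not injective on any set of full measure.

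Let $B\subset\subset\Omega$ be a ball and $y\notin f(\partial B)$. The set $f^{-1}(y)$ is the union of the continua $\pi^{-1}(z)$, $z\in F^{-1}(y)$. Each of them lies in $B$ or in $\rn\setminus\overline B$. We claim that they all lie on the same side. If $y\notin4Q$, there is only one of them. If $y\in4Q$, then $F^{-1}(y)\subseteq4Q$, so each of them meets every $P_i$ by \eqref{eq:onto}. If one lies in $B$, then $P_0\subseteq B$, so all of them meet $B$ and hence lie in $B$. This proves the claim.

If $f^{-1}(y)\subseteq B$, then $\deg(f,B,y)=1$ by excision, as $f$ is the identity outside a compact set. Otherwise $f^{-1}(y)\cap\overline B=\emptyset$ and $\deg(f,B,y)=0$. Thus $f(B)\cap O_0=\emptyset$ and $f(\Omega\setminus B)\cap O_1=\emptyset$, which gives $(INV)_{MS}$ for $B$.
\end{proof}

\section{Definition of $h$}\label{sec:defh}

\subsection{The operator $T$ is a composition operator}

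\begin{thm}\label{thm:local}
Let $f\in W^{1,1}_{\loc}(\Omega,\rn)$ satisfy $(INV)$ and have finite inner distortion. Then there are a measurable set $E\subseteq\rn$ and a measurable mapping $h\colon E\to\Omega$ such that
\begin{enumerate}[\rm(a)]
\item $f(x)\in E$ and $h(f(x))=x$ for a.e.\ $x\in G$;
\item $T\phi=\phi\circ h$, and this function belongs to $W^{1,1}(\rn)$, for every $\phi\in C_c^\infty(\Omega)$;
\item $\Deg(f,B(a,r),\cdot)=\chi_{h^{-1}(B(a,r))}$ for every $a\in\Omega$ and a.e.\ $r<\dist(a,\partial\Omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:key} we may assume that $f$ is injective on $G$. Since $\cof Df=0$ a.e.\ outside $G$, formulas \eqref{eq:T} and \eqref{eq:cov} show that $D(T\phi)$ is absolutely continuous. Its density is integrable and is given a.e.\ by
\begin{equation}\label{eq:grad}
\nabla T\phi(y)=\begin{cases}Df(x)^{-T}\nabla\phi(x)&\text{if }y=f(x),\ x\in G,\\0&\text{if }y\notin f(G).\end{cases}
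\end{equation}

{\it Step 1:} {\bf $T$ commutes with smooth superpositions.}
Let $\Phi\in C^\infty(\er^k)$ with $\Phi(0)=0$, and let $\phi=(\phi_1,\dots,\phi_k)\in C_c^\infty(\Omega,\er^k)$. We claim that
\begin{equation}\label{eq:super}
T(\Phi\circ\phi)=\Phi\circ T\phi .
\end{equation}
Assume first that $\nabla\Phi$ is bounded. Then $\Phi\circ T\phi\in\BVd$, and by the chain rule its gradient is $\sum_i\partial_i\Phi(T\phi)\nabla T\phi_i$. This vanishes a.e.\ outside $f(G)$. At a.e.\ point $y=f(x)$, $x\in G$, we have $T\phi(y)=\phi(x)$ by \eqref{eq:key}. So the gradient there equals
$$
\sum_i\partial_i\Phi(\phi(x))\,Df(x)^{-T}\nabla\phi_i(x)=Df(x)^{-T}\nabla(\Phi\circ\phi)(x).
$$
By \eqref{eq:grad} the two sides of \eqref{eq:super} have the same gradient, and so they are equal.

Take $k=1$ and a compactly supported $\Phi$ which is the identity on the range of $\phi$. We see that every $T\phi$ is bounded. Hence a general $\Phi$ may be cut off outside a large ball, and \eqref{eq:super} follows. In particular, $T(\phi_1\phi_2)=T\phi_1\,T\phi_2$.

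{\it Step 2:} {\bf Construction of $h$.}
Choose $\eta_j\in C_c^\infty(\Omega)$ with $0\le\eta_j\le1$ and $\eta_{j+1}=1$ on $\spt\eta_j$, such that every compact subset of $\Omega$ lies in some $\{\eta_j=1\}$. Put $E_j=\{T\eta_j\ne0\}$ and $E=\bigcup_jE_j$. For $k>j$ we have $\eta_j\eta_k=\eta_j$, so multiplicativity gives
$$
T\eta_k=1\quad\text{and}\quad T(\eta_kx)=\frac{T(\eta_jx)}{T\eta_j}\qquad\text{a.e.\ on }E_j .
$$
Thus the sequence $T(\eta_kx)$ is eventually constant at a.e.\ point of $E$, and we define
$$
h=\lim_{k\to\infty}T(\eta_kx)\qquad\text{on }E .
$$
Now (a) follows from \eqref{eq:key}.

Let $\phi\in C_c^\infty(\Omega)$. For large $k$ we have $\phi(x)=\eta_k(x)\,\phi(\eta_{k+1}(x)x)$ in $\Omega$. By \eqref{eq:super} with $\Phi(t,z)=t\phi(z)$,
$$
T\phi=T\eta_k\cdot\phi\bigl(T(\eta_{k+1}x)\bigr).
$$
Letting $k\to\infty$, we get $T\phi=\phi\circ h$ a.e.\ on $E$ and $T\phi=0$ a.e.\ outside $E$. The choice $\phi=\eta_j$ shows that $h(y)\in\Omega$ for a.e.\ $y\in E$, and we modify $h$ on the remaining null set. Since $\eta_j\circ h\in L^{n'}$, the preimages under $h$ of compact subsets of $\Omega$ have finite measure. Hence $\phi\circ h\in L^1(\rn)$, which completes (b). Part (c) follows from Lemma~\ref{lem:radial}.
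\end{proof}

\subsection{The boundary values}

\begin{lemma}\label{lem:bdry}
Let $f_0\colon\Omega\to\Omega'$ be a homeomorphism. Let $f$ satisfy $(INV)$ and agree with $f_0$ outside a compact set $K\subseteq\Omega$. Assume that $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ or that $f$ has finite distortion. Then there is $\sigma\in\{-1,1\}$ such that
\begin{equation}\label{eq:bdry}
T\phi=\sigma\,\phi\circ f_0^{-1}\qquad\text{for all }\phi\in C_c^\infty(\Omega)\text{ with }K\cap\spt\nabla\phi=\emptyset .
\end{equation}
If $f_0$ is sense-preserving, then $\sigma=1$.
\end{lemma}

\begin{proof}
Let $B(a,R)\subseteq\Omega\setminus K$. The sets $f_0(S(a,r))$ are disjoint, so all but countably many are null. We claim that for a.e.\ $r<R$ and $B=B(a,r)$,
\begin{equation}\label{eq:bdrydeg}
\Deg(f,B,\cdot)=\sigma\chi_{f_0(B)} .
\end{equation}
If $f\in W^{1,n-1}_{\loc}$, this is Lemma~\ref{lem:deg}, with $\sigma$ the degree of $f_0$. Suppose that $f$ has finite distortion. By \eqref{eq:deg} the gradient of $\Deg(f,B,\cdot)$ is supported in $f_0(\partial B)$. By the Jordan--Brouwer theorem the degree is therefore constant on $f_0(B)$, and zero on the unbounded component $\rn\setminus f_0(\overline B)$. We have $|G\cap B|>0$, as otherwise $Df=0$ a.e.\ in $B$ and $f_0$ would be constant there. By Theorem~\ref{thm:local} the degree is $1$ a.e.\ on $f(G\cap B)$. So \eqref{eq:bdrydeg} holds with $\sigma=1$.

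By Lemma~\ref{lem:radial}, \eqref{eq:bdry} holds for radial functions supported in balls contained in $\Omega\setminus K$. Every $\phi\in C_c^\infty(\Omega\setminus K)$ is a $C^1$ limit of linear combinations of such functions, with supports in a fixed compact set: take Riemann sums for the convolution of $\phi$ with a radial mollifier. By \eqref{eq:Tbound}, \eqref{eq:bdry} holds for these $\phi$.

In the general case put $H=\spt\nabla\phi$. Take $\zeta\in C_c^\infty(\Omega\setminus K)$ equal to $1$ on an open set $O\supseteq H$. Both $\nabla\phi$ and $\nabla(\zeta\phi)$ are supported in $\Omega\setminus K$, where $f=f_0$ is injective. Hence by \eqref{eq:T}
$$
D(T\phi)=D(T(\zeta\phi))=\sigma D\bigl((\zeta\phi)\circ f_0^{-1}\bigr)=\sigma D(\phi\circ f_0^{-1})\qquad\text{in }f_0(O).
$$
In the open set $\rn\setminus f_0(H)$ both $D(T\phi)$ and $D(\phi\circ f_0^{-1})$ vanish. So $T\phi-\sigma\,\phi\circ f_0^{-1}$ is a constant in $L^{n'}(\rn)$, that is, zero.
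\end{proof}

\section{Regularity of the inverse}\label{sec:reg}

\begin{thm}\label{thm:reg}
Let $f$, $f_0$ and $K$ be as in Lemma~\ref{lem:bdry}, and let $f$ have finite inner distortion. Then Theorem~\ref{thm:local} holds with $E=\Omega'$ and with $h=f_0^{-1}$ on $\Omega'\setminus f_0(K)$. Moreover, $h\in W^{1,1}_{\loc}(\Omega',\rn)$ and for a.e.\ $y\in\Omega'$
\begin{equation}\label{eq:Dh}
Dh(y)=\begin{cases}\bigl(Df(h(y))\bigr)^{-1}&\text{if }y\in f(G),\\0&\text{if }y\notin f(G).\end{cases}
\end{equation}
The mapping $h$ has finite distortion, it is a generalized inverse of $f$, and $y\in f_T(h(y))$ for a.e.\ $y\in\Omega'$.
\end{thm}

\begin{proof}
{\it Step 1:} {\bf The domain and the boundary values of $h$.}
Let $\eta_j$ be as in the proof of Theorem~\ref{thm:local}. For large $j$, Lemma~\ref{lem:bdry} gives $\eta_j\circ h=\sigma\,\eta_j\circ f_0^{-1}$ a.e.\ in $\rn$. Letting $j\to\infty$, we get $\chi_E=\sigma\chi_{\Omega'}$. So $\sigma=1$ and $E=\Omega'$ up to a null set.

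Next, $\phi\circ h=\phi\circ f_0^{-1}$ a.e.\ for every $\phi\in C_c^\infty(\Omega\setminus K)$. Using countably many $\phi$, we see that for a.e.\ $y\in\Omega'$ the points $h(y)$ and $f_0^{-1}(y)$ are equal or both lie in $K$. After a change on a null set this holds for all $y\in\Omega'$.

{\it Step 2:} {\bf Sobolev regularity and finite distortion.}
Let $O$ be open with $K\subseteq O\subset\subset\Omega$, and let $\eta\in C_c^\infty(\Omega)$ equal $1$ on $O$. By Step 1, $h(f_0(O))\subseteq O$. Hence on $f_0(O)$ the mapping $h$ agrees with $(\eta x)\circ h=T(\eta x)\in W^{1,1}(\rn,\rn)$. The open sets $f_0(O)$ cover $\Omega'$, so $h\in W^{1,1}_{\loc}(\Omega',\rn)$. Formula \eqref{eq:Dh} follows from \eqref{eq:grad} and Theorem~\ref{thm:local}(a). It shows that $J_h>0$ a.e.\ on $f(G)$ and $Dh=0$ a.e.\ elsewhere. So $h$ has finite distortion, and \eqref{eq:geninv} follows from Theorem~\ref{thm:local}(a) and \eqref{eq:null}.

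{\it Step 3:} {\bf The topological image.}
Let $y$ be a point of approximate continuity of $h$. For every $r>0$ the set $h^{-1}(B(h(y),r))$ has density one at $y$. By Theorem~\ref{thm:local}(c), $y\in im_T(f,B(h(y),r))$ for a.e.\ small $r$. Thus $y\in f_T(h(y))$.
\end{proof}

With $O$ as in Step 2, a change of variables gives $\int_OJ_f\le|f_0(O)|$ and $\int_{f_0(O)}J_h\le|O|$. So both Jacobians are locally integrable, as is often required in the definition of finite distortion.

\section{$(INV)$ for $h$ in all dimensions}\label{sec:hinv}

We now prove that a mapping with a Sobolev inverse satisfies $(INV)$. Since \eqref{eq:geninv} is symmetric, this applies to $h$ as well as to $f$. A similar change of variables is used in \cite{BHMR} to derive the divergence identities.

\begin{lemma}\label{lem:converse}
Let $f_0\colon\Omega\to\Omega'$ be a homeomorphism and let $f\in W^{1,1}_{\loc}(\Omega,\rn)$ have finite inner distortion. Let $h\in W^{1,1}_{\loc}(\Omega',\rn)$ be a generalized inverse of $f$ which has finite distortion and agrees with $f_0^{-1}$ near $\partial\Omega'$. Then $f$ satisfies $(INV)$, and $T_f\phi=\phi\circ h$ for all $\phi\in C_c^\infty(\Omega)$.
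\end{lemma}

\begin{proof}
By \eqref{eq:geninv} we may choose $G=G_f$ so that $h(f(x))=x$ on $G$. Then $h=F_j^{-1}$ on $f(A_j)$, and therefore $Dh(f(x))=Df(x)^{-1}$ for a.e.\ $x\in G$. By symmetry, $Df(h(y))=Dh(y)^{-1}$ for a.e.\ $y\in G_h$. By \eqref{eq:null} for $h$ it follows that $h(y)\in G$, and so $y=f(h(y))\in f(G)$, for a.e.\ $y\in G_h$. As $h$ has finite distortion, $Dh=0$ a.e.\ outside $f(G)$. Thus \eqref{eq:Dh} holds.

Since $h=f_0^{-1}$ near $\partial\Omega'$, the preimage under $h$ of a compact subset of $\Omega$ is relatively compact in $\Omega'$. So for $\phi\in C_c^\infty(\Omega)$ the function $\phi\circ h$ belongs to $W^{1,1}(\rn)$. Its gradient vanishes a.e.\ outside $f(G)$, and
$$
\nabla(\phi\circ h)(f(x))=\frac{\cof Df(x)\,\nabla\phi(x)}{J_f(x)}\qquad\text{for a.e.\ }x\in G .
$$
Changing variables, we find that $(\cof Df)\nabla\phi$ is integrable on $G$. It vanishes a.e.\ outside $G$. Taking for $\phi$ the coordinate functions multiplied by cut-off functions, we get $\cof Df\in L^1_{\loc}(\Omega)$. Now \eqref{eq:cov} shows that $\phi\circ h$ satisfies \eqref{eq:T}, that is, $T_f\phi=\phi\circ h$.

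By Lemma~\ref{lem:radial}, for every $a\in\Omega$ and a.e.\ $r<\dist(a,\partial\Omega)$ the mapping $f$ has the degree $\chi_{h^{-1}(B)}$ on $B=B(a,r)$. Hence $\Deg(f,B,f(x))=\chi_B(h(f(x)))=\chi_B(x)$ for a.e.\ $x\in G$, and $(INV)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{thm:reg} shows that (a) implies (b), with a mapping $h\colon\Omega'\to\Omega$ such that $y\in f_T(h(y))$ a.e. Lemma~\ref{lem:converse} shows that (b) implies (a). If $\tilde h$ is any mapping as in (b), the same lemma gives $\phi\circ\tilde h=T_f\phi=\phi\circ h$ for all $\phi\in C_c^\infty(\Omega)$. Since $h$ takes values in $\Omega$, we get $\tilde h=h$ a.e.

The mapping $f$ is a generalized inverse of $h$, has finite distortion, and agrees with $f_0$ near $\partial\Omega$. By Lemma~\ref{lem:converse} with the roles exchanged, $h$ satisfies $(INV)$. So Theorem~\ref{thm:reg} applies to $h$ and $f_0^{-1}$. By the uniqueness just proved, the inverse which it provides equals $f$ a.e. Therefore $f(x)\in\Omega'$ and $x\in h_T(f(x))$ for a.e.\ $x\in\Omega$.
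\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The two listed conditions imply $(INV)$, by Section~\ref{sec:definv} and Lemma~\ref{lem:compare}(a). The conclusions are those of Theorems~\ref{thm:reg} and~\ref{main}.
\end{proof}

\section{Proof of Theorems~\ref{thm:bv} and~\ref{thm:energy}}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Let $f=f_0$ outside the compact set $K$. Lemma~\ref{lem:bdry} applies with $\sigma=1$. Let $O$ be open with $K\subseteq O\subset\subset\Omega$, and let $\eta\in C_c^\infty(\Omega)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $O$. By \eqref{eq:key} and \eqref{eq:bdry},
$$
\sgn J_f(x)=T\eta(f(x))=(\eta\circ f_0^{-1})(f(x))\ge0\qquad\text{for a.e.\ }x\in G\cap O .
$$
For these $x$ we thus have $J_f(x)>0$, $f(x)\in\Omega'$ and $\eta(f_0^{-1}(f(x)))=1$. As $O$ is arbitrary, $J_f\ge0$ a.e. Define
$$
h=T(\eta x)+\bigl((1-\eta)x\bigr)\circ f_0^{-1}\qquad\text{on }\Omega' .
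$$
By \eqref{eq:bdry}, $h$ does not depend on the choice of $O$ and $\eta$. For a.e.\ $x\in G\cap O$ the second term vanishes at $f(x)$, so $h(f(x))=x$ by \eqref{eq:key}.

On $f_0(O)$ we have $h=T(\eta x)$, and hence $h\in BV_{\loc}(\Omega',\rn)$. Given a Borel set $Y\subset\subset\Omega'$, choose $O$ with $Y\subseteq f_0(O)$. Since $f=f_0$ outside $O$, we have $f^{-1}(Y)\subseteq O$. So \eqref{eq:T} gives $Dh_i(Y)=\int_{f^{-1}(Y)}(\cof Df)e_i\,dx$ for $i=1,\dots,n$, which is the claimed formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By \eqref{eq:Dh} and a change of variables on each $A_j$,
$$
\int_{\Omega'}|Dh|^n\,dy=\int_G|(Df)^{-1}|^nJ_f\,dx=\int_G\frac{|\adj Df|^n}{J_f^{n-1}}\,dx .
$$
If $\Omega$ and $\Omega'$ are bounded, then $h\in L^n(\Omega',\rn)$ because $h$ takes values in $\Omega$. This gives the last assertion.
\end{proof}

\end{document}
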